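# Simultaneous edge-colouring: a square-root error term and a counterexample to Cabello's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyadzhiyska, Lang, Lo and Molloy proved that $k$ graphs of maximum degree $\Delta$ can be simultaneously edge-coloured with $\nu(k)\Delta+o(\Delta)$ colours, by reducing the problem to stars. We improve the error term to $O_k(\sqrt{\Delta\log\Delta})$ for every $k$, and to $O_k(\log\Delta)$ for infinitely many $k$, including $k=3$. For $k\ge3$ we show that the reduction to stars can cost $\Omega(\sqrt\Delta)$ colours. For $k=2$ we show that $\Delta+\Omega(\Delta^{1/4})$ colours can be necessary. This disproves Cabello's conjecture that $\Delta+2$ colours suffice.

## 1. Introduction

All graphs are finite and simple. A *system* is a tuple $\mathcal G=(G_1,\dots,G_k)$ of graphs on a common vertex set. Its maximum degree is $\max_i\Delta(G_i)$. An edge-colouring of $G=\bigcup_i G_i$ is *simultaneous* if it is proper on each $G_i$. We write

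- $\chi'(\mathcal G)$ for the least number of colours in a simultaneous colouring;
- $\sigma(\mathcal G)$ for the maximum, over vertices $v$, of the number of colours needed for the edges at $v$ alone;
- $\chi'_k(\Delta)$ for the maximum of $\chi'(\mathcal G)$ over systems of $k$ graphs of maximum degree at most $\Delta$;
- $\nu(k)$ for the largest fractional matching number of an intersecting hypergraph on $k$ vertices.

Thus $\sigma\le\chi'$, $\nu(2)=1$ and $\nu(3)=3/2$.

### Previous results

Cabello conjectured that $\chi'_2(\Delta)\le\Delta+2$; see [4, 5, 7]. Bousquet and Durain [4] proved $\chi'_2(\Delta)\le 3\Delta/2+4$, and Cambie [6] proved $\chi'_k(\Delta)\le\sqrt{2k}\,\Delta+1$. The best bounds I know of are those of Boyadzhiyska, Lang, Lo and Molloy [5]. For fixed $k$, they proved $\chi'(\mathcal G)\le\sigma(\mathcal G)+o(\Delta)$ and $\sigma(\mathcal G)\le\nu(k)\Delta$. Their main theorem is
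$$\nu(k)\Delta-k\le\chi'_k(\Delta)\le\nu(k)\Delta+o(\Delta).$$
They asked for the correct error term, and noted that no pair of graphs was known to need even $\Delta+2$ colours. Recent related theorems, on the Alon–Kim conjecture [10] and on weighted edge-colouring [8], also determine only a leading term.

### New results

**Theorem 1.** There is an absolute constant $C$ such that every system of $k$ graphs on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\ge2$, satisfies
$$\chi'(\mathcal G)\le\sigma(\mathcal G)+C\,5^k\min\Big\{\sqrt{\Delta\log\Delta},\ \sqrt\Delta+\log n\log\Delta\Big\}.$$
In particular, $\chi'_k(\Delta)\le\nu(k)\Delta+C\,5^k\sqrt{\Delta\log\Delta}$.

A polynomial error term cannot be avoided in general.

**Theorem 2.**

(a) For all large $\Delta$, we have $\chi'_2(\Delta)\ge\Delta+\frac14\Delta^{1/4}$. Moreover, $\chi'_2(128s^4)\ge128s^4+s+1$ for every integer $s\ge1$. In particular, Cabello's conjecture fails for $\Delta=2048$.

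(b) There is $c>0$ such that, for every $k\ge3$ and all large $\Delta$, some system of $k$ graphs on at most $3\Delta$ vertices has maximum degree $\Delta$, $\sigma=\Delta$ and $\chi'\ge\Delta+c\sqrt\Delta$.

For each fixed $k\geq3$, these theorems determine the largest value of $\chi'-\sigma$ up to a factor $O_k(\sqrt{\log\Delta})$. Among systems with at most $\exp(\sqrt\Delta/\log\Delta)$ vertices, it is $\Theta_k(\sqrt\Delta)$.

For infinitely many $k$, the error relative to $\nu(k)\Delta$ is much smaller.

**Theorem 3.** If $k=q^2+q+1$ for an integer $q\ge1$, then $\chi'_k(\Delta)\le\frac{k}{q+1}\Delta+O_k(\log\Delta)$.

If $q=1$ or there is a projective plane of order $q$, then $\nu(k)=k/(q+1)$ [5]. For these $k$ we get $\chi'_k(\Delta)=\nu(k)\Delta+O_k(\log\Delta)$. For example, $\chi'_3(\Delta)=3\Delta/2+O(\log\Delta)$.

The exact order of $\chi'_2(\Delta)-\Delta$ remains open. Our results place it between $\Delta^{1/4}$ and $\sqrt{\Delta\log\Delta}$.

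## 2. Preliminaries

### Ports and slots

Following [5], the *profile* of an edge $e$ is $\{i:e\in G_i\}$. A *port* at a vertex $v$ is a pair $(v,S)$ with $\emptyset\ne S\subseteq[k]$, and $S$ is its profile. Each vertex has $t=2^k-1$ ports.

The *port graph* $F$ has an edge $(v,S)(v',S)$ for each edge $vv'$ of profile $S$. We identify the edges of $F$ and $G$, write $u\sim w$ for adjacency in $F$, and put $h_u=\deg_F u$. Since $G$ is simple, a port and its neighbours lie at distinct vertices.

A *slot* at $v$ is a possibly empty set of ports at $v$ with pairwise disjoint profiles. The edges at $v$ can be coloured with $D$ colours if and only if some list of $D$ slots contains each port $u$ at $v$ exactly $h_u$ times.

### Tools

We use Vizing's theorem, Hall's theorem and its deficiency form, the symmetric Lovász Local Lemma, and McDiarmid's inequality. We also use the following results.

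**Bernstein's inequality.** A sum of independent $[0,M]$-valued variables with total variance at most $V$ deviates from its mean by at least $g$ in a given direction with probability at most $\exp(-g^2/(2V+2Mg/3))$.

**Mendelsohn–Dulmage [9].** Let $R_0,R_1$ be subsets of the two sides of a bipartite graph. If each is covered by some matching, then one matching covers both.

**Beck–Fiala [1].** If each element of a finite set system lies in at most $s$ sets, then any weights in $[0,1]$ on the elements can be rounded to $\{0,1\}$ so that the weight of each set changes by at most $s$.

**Bonamy–Delcourt–Lang–Postle [3, Theorem 6].** For every $\varepsilon>0$ the following holds for all large $\delta$. Give each edge $e$ of a graph a list $L(e)$ and weights $\mu(e,c)\in[\delta^{-2},\delta^{-1}]$ for $c\in L(e)$. Suppose that each list has total weight at least $1+\varepsilon$, and that each colour has total weight at most $1$ at each vertex. Then the graph has a proper edge-colouring from these lists.

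**Expanders.** A graph $\Gamma$ is a *$\varphi$-expander* if at least $\varphi|A|$ edges leave every set $A$ of at most half its vertices. Applying this to level sets gives, for every real function $g$ with median $\mu$,
$$\sum_x|g(x)-\mu|\le\frac1\varphi\sum_{xy\in E(\Gamma)}|g(x)-g(y)|.\tag{1}$$
There is $\varphi_0>0$ such that 3-edge-colourable cubic $\varphi_0$-expanders exist for all large even orders. Indeed, almost all cubic graphs are $\varphi_0$-expanders [2] and are Hamiltonian [11].

## 3. Lower bounds

The construction has two parts. A blow-up of $\Gamma$ forces certain integers to be nearly equal, while a subgraph common to all the $G_i$ forces their average to be near $1/2$.

**Lemma 4.** Let $\Gamma$ be a $k$-regular, $k$-edge-colourable $\varphi$-expander on $m$ vertices. Let $h=\lceil\sqrt{\Delta/2}\,\rceil$, and suppose that $mh\le\Delta$. Then there is a system of $k$ graphs on at most $3\Delta$ vertices, with maximum degree $\Delta$ and $\sigma=\Delta$, for which $a=\chi'-\Delta$ satisfies
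$$\frac{\Delta+a}{2}\le a\left(\frac{2\Delta}{m}+\frac{kh}{\varphi}\right)+h^2-\frac\Delta2.\tag{2}$$

*Proof.* Note that $m$ is even. Take disjoint sets $U$, $Z$ and $W_x$ for $x\in V(\Gamma)$, with
$$|U|=\Delta,\qquad |W_x|=h,\qquad |Z|=\Delta+m/2-mh.$$
Put $W=\bigcup_x W_x$. Start with the complete bipartite graph between $U=\mathbb Z_\Delta$ and $W\cup Z$. For each $j$, delete the edges from the $j$th vertex of $W$ to $jh+1,\dots,jh+h$. Call the resulting graph $H$.

Since $mh^2\ge(m/2)\Delta$, every vertex of $U$ loses at least $m/2$ edges, so it has degree at most $\Delta$. Vertices of $Z$ have degree $\Delta$, and vertices of $W$ have degree $\Delta-h$. Also $e(H)=\Delta^2-m(h^2-\Delta/2)$.

Fix a proper $k$-edge-colouring of $\Gamma$. Let $G_i$ consist of $H$ and, for each edge $xy$ of $\Gamma$ of colour $i$, all edges between $W_x$ and $W_y$. Each $G_i$ has maximum degree $\Delta$. At a vertex of $W$, the edges outside $H$ need only $h$ colours, so $\sigma=\Delta$.

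Consider a simultaneous colouring with $\Delta+a$ colours. For each colour $c$, let $u_c$, $z_c$ and $g_c(x)$ count the vertices of $U$, $Z$ and $W_x$, respectively, that meet no edge of $H$ of colour $c$. Counting the edges of $H$ of colour $c$ from both sides gives
$$\sum_x g_c(x)=\frac m2+u_c-z_c.\tag{3}$$
Furthermore,
$$\sum_c(u_c+z_c)=(\Delta+a)\Delta-e(H)+a|Z|\le2a\Delta+m(h^2-\Delta/2).\tag{4}$$

Fix $xy\in E(\Gamma)$, and let $e_c$ count the edges of colour $c$ between $W_x$ and $W_y$. Then $e_c\le\min\{g_c(x),g_c(y)\}$. We have $\sum_c e_c=h^2$ and $\sum_c g_c(x)=\sum_c g_c(y)=h(h+a)$. Therefore
$$\sum_c|g_c(x)-g_c(y)|\le2ah.\tag{5}$$

Let $\mu_c$ be an integer median of $g_c$. By (3) and (1),
$$\frac m2\le\Big|m\mu_c-\frac m2\Big|\le u_c+z_c+\frac1\varphi\sum_{xy\in E(\Gamma)}|g_c(x)-g_c(y)|.$$
Sum over $c$, apply (4) and (5), and divide by $m$. Since $e(\Gamma)=km/2$, this gives (2). ∎

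*Proof of Theorem 2.* (a) Let $\Gamma$ be an even cycle of length $m$, so that $\varphi=4/m$. The bracket in (2) is then $2\Delta/m+hm/2$.

If $\Delta=128s^4$, then $h=8s^2$, and we take $m=8s$. Now (2) reads $64s^4+a/2\le64s^3a$, which forces $a>s$.

For general $\Delta$, take an even $m=(2+o(1))\sqrt{\Delta/h}$. The bracket is $(2+o(1))\sqrt{\Delta h}$, and $h^2-\Delta/2=O(\sqrt\Delta)$. Hence $a\ge(\frac14-o(1))(2\Delta)^{1/4}$.

(b) For $k=3$, let $m$ be the largest even integer at most $\Delta/h$, and let $\Gamma$ be a 3-edge-colourable cubic $\varphi_0$-expander of order $m$. The bracket is $O(\sqrt\Delta)$, so $a=\Omega(\sqrt\Delta)$. For $k>3$, add copies of $G_3$. ∎

## 4. The general upper bound

Implicit constants in this section are absolute.

**Proposition 5.** Let $D=\sigma(\mathcal G)\ge2$, and let $\lambda$ be an integer satisfying
$$\text{(i) }\ \lambda\ge50\sqrt{D\log D}\qquad\text{or}\qquad\text{(ii) }\ \lambda\ge\sqrt D+4\log_2n.$$
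Then there is a partial simultaneous colouring, with $J$ colours say, whose uncoloured edges form a system $\mathcal G'$ with
$$\sigma(\mathcal G')\le D/2\qquad\text{and}\qquad J+\sigma(\mathcal G')\le D+O(kt^2\lambda).$$

*Proof of Theorem 1.* Apply the proposition repeatedly, with new colours each time, until $\sigma\le1$. At that point $\chi'=\sigma$. The values of $D$ start at most $k\Delta$ and at least halve each time. The least admissible values of $\lambda$ therefore sum to $O(\sqrt{k\Delta\log(k\Delta)})$ under (i), and to $O(\sqrt{k\Delta}+\log n\log(k\Delta))$ under (ii). The theorem follows because $k^2t^2=O(5^k)$. ∎

The rest of this section proves Proposition 5. Since $\Delta(G)\le kD$, Vizing's theorem settles the case $D<10^4t^2\lambda$. So assume that $D\ge10^4t^2\lambda$, and put $\rho=16t\lambda/D$.

### 4.1 Removing one colour class

We remove colour classes one at a time. In the current port graph, define
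$$r_u=(h_u-2\lambda)^+,\quad b_u=r_u+\lambda,\quad c_u=r_u+3\lambda,\quad s_u=\sum_{w\sim u}\frac1{b_w},\quad g_u=\frac{\lambda(1+s_u)}6.$$
Then $\lambda\le b_u\le c_u\le3b_u$ and $c_u\ge h_u+\lambda$. If $r_u>0$, then $b_u=h_u-\lambda$.

The *demand* of a vertex is the least length of a list of slots containing each of its ports $u$ exactly $r_u$ times. Demands are initially at most $D$, and they do not increase when edges are deleted. If all demands are at most $d$, then $\sigma\le d+2t\lambda$.

Before each step we have an integer $d\in[D/4,D]$ and integer *lags* $\ell_v\ge0$ such that each vertex $v$ has demand at most $d+\ell_v$. Put $N=d+4t\lambda$, so that $N\le2d$. Give $v$ the following $N+\ell_v$ tickets:

- $d+\ell_v$ *ordinary* tickets, each bearing a slot, such that each port $u$ at $v$ appears on exactly $r_u$ of them;
- for each port at $v$, a further $4\lambda$ *spare* tickets bearing that port alone.

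Each vertex draws a random ticket, from a distribution specified below, and a uniformly random side in $\{0,1\}$. All these choices are independent. Ports inherit the side and lag of their vertex. A port is *available* if it is on the ticket drawn. It is *required* if, in addition, that ticket is ordinary.

Let $B$ be the bipartite subgraph of $F$ formed by the edges between available ports on opposite sides. Every matching in $B$ is a valid colour class. A matching *serves* $v$ if $v$ drew an ordinary ticket and all required ports at $v$ are covered.

After deleting the chosen matching, we decrease $d$ by one and increase the lag of each unserved vertex by one. The bounds on demands remain valid, because a served vertex can discard the slot it drew.

To find a good matching, define
$$X_u=\sum_{w\sim u}\frac{2N}{b_w}\mathbf 1[w\text{ is required and on the side opposite to }u],$$
$$Y_u=\sum_{w\sim u}\frac{2N}{c_w}\mathbf 1[w\text{ is available and on the side opposite to }u].$$
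Each is a sum of independent terms in $[0,2N/\lambda]$, and each is independent of the ticket drawn at the vertex of $u$. For a set $A$ of ports, let $X_u^A$ be the part of $X_u$ with $w\in A$, and put
$$\operatorname{def}(A)=\max\{|R|-|N_B(R)|:R\subseteq A\text{ consists of required ports}\}.$$

We use a variant of the product weights in [5]. Let each required port $u\in A$ send weight $2N/(b_uc_w)$ to each neighbour $w$ in $B$. Then $u$ sends $Y_u/b_u$ in total, and an available port $w$ receives $X_w^A/c_w$. All weight sent by $R$ arrives in $N_B(R)$, so
$$\operatorname{def}(A)\le\sum_{u\in A\text{ required}}\frac{(b_u-Y_u)^+}{b_u}+\sum_{w\text{ available}}\frac{(X_w^A-c_w)^+}{c_w}.\tag{6}$$

Let $p_w$ and $p'_w$ be the probabilities that $w$ is required and available, respectively. Then
$$\mathbb EX_u=\sum_{w\sim u}\frac{Np_w}{b_w},\qquad \mathbb EY_u=\sum_{w\sim u}\frac{Np'_w}{c_w}.$$
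Our distributions will always satisfy $Np_w\le2b_w$ and $Np'_w\le2c_w$. Consequently
$$\operatorname{Var}X_u\le 4Ns_u,\qquad \operatorname{Var}Y_u\le4Ns_u.\tag{7}$$
If $v$ draws uniformly from all its tickets, then it draws a spare ticket with probability at most $\rho$, and each port $w$ at $v$ satisfies
$$Np_w\le r_w=b_w-\lambda,\qquad c_w+\lambda-\ell_v\le Np'_w\le c_w+\lambda.\tag{8}$$

### 4.2 Phases

A *phase* consists of $m$ steps, and starts with $D/3<d\le D$ and all lags zero. We will show that the lags can be kept at most $L$ throughout a phase, where

- in case (i), $m=\lfloor1/(192t\rho)\rfloor$ and $L=1$;
- in case (ii), $m=\lfloor\lambda/(12\rho)\rfloor$ and $L=\lambda$.

In both cases $2L\le m\le D/12$, so $d$ stays at least $D/4$ during the phase.

This will prove the proposition. Each phase uses $m$ colours and lowers the common bound on demands by $m-L\ge m/2$. We take this new bound as $d$ and reset the lags to zero. After at most $2D/m$ phases we have $d\le D/3$ and
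$$J+d\le D+2LD/m=D+O(t^2\lambda).$$
The remaining system then has $\sigma\le d+2t\lambda\le D/2$.

### 4.3 A phase in case (i)

Vertices of lag $0$ draw uniformly from all their tickets. Vertices of lag $1$ draw uniformly from their ordinary tickets. We will serve every vertex that draws an ordinary ticket, so no lag will exceed $1$.

Let a superscript $0$ denote values at the start of the phase. In each step we will also ensure that, for every port $u$,
$$Z_u:=\sum_{w\sim u}\frac{\mathbf 1[\text{the vertex of }w\text{ draws a spare ticket}]}{b_w^0}\le2\rho(1+s_u^0).\tag{9}$$
During the phase each degree drops by at most $m\le\lambda/2$. Hence $b_w\le b_w^0\le2b_w$ and $s_u\ge s_u^0-1/2$, so $1+s_u^0\le2(1+s_u)$. Applying (9) to the earlier steps gives
$$\sum_{w\sim u,\ w\text{ of lag }1}\frac1{b_w}\le8m\rho(1+s_u)\le\frac{1+s_u}{24t}.\tag{10}$$

A port $w$ of lag $1$ has $p_w=p'_w=r_w/(d+1)$, and so
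$$r_w\le Np_w=Np'_w\le\min\{2r_w,\ r_w+4t\lambda\}.$$
Thus the lag-$0$ bounds $Np_w\le b_w-\lambda$ and $Np'_w\ge c_w+\lambda$ fail for $w$ by at most $4t\lambda$. By (10), the total effect on each expectation is at most $g_u$. Therefore
$$\mathbb EX_u\le h_u-\lambda s_u+g_u\le c_u-g_u,$$
and, if $r_u>0$,
$$\mathbb EY_u\ge h_u+\lambda s_u/3-g_u\ge b_u+g_u.$$
The terms of $Z_u$ are at most $1/\lambda$. Its mean is at most $\rho s_u^0$, and its variance is at most $\rho s_u^0/\lambda$.

For each port $u$, consider three bad events: $X_u>c_u$; $r_u>0$ and $Y_u<b_u$; and failure of (9). By Bernstein's inequality and (7), each has probability at most
$$\exp\big(-\lambda^2/(600D)\big)\le D^{-4}.$$
Each event depends on the choices of at most $D+1$ vertices, and each vertex affects at most $3t(D+1)$ events. Since $3t(D+1)^2\le D^3$, the Local Lemma gives an outcome with no bad event.

For this outcome, (6) shows that $\operatorname{def}(A)=0$ for all $A$. By the theorems of Hall and Mendelsohn–Dulmage, some matching in $B$ covers all required ports. This completes case (i).

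### 4.4 A phase in case (ii)

Every vertex draws uniformly from all its tickets. We show that each step can be chosen so that $\Phi=\sum_v2^{\ell_v}$ grows by a factor of at most $1+2\rho$. Inductively, every lag is then at most
$$\log_2n+3\rho m\le\lambda/2.$$
By (8), we therefore have $\mathbb EX_w^A\le c_w-\lambda$ for all $w$ and $A$, and $\mathbb EY_u\ge b_u+g_u$ whenever $r_u>0$.

Fix $A$ and take expectations in (6), using $(x-g)^+\le x^2/(4g)$ for $g>0$. A port $u\in A$ contributes to the first sum at most
$$\frac{p_u}{b_u}\cdot\frac{4Ns_u}{4g_u}\le\frac6\lambda.$$
Since $\operatorname{Var}X_w^A\le2N\sum_{u\in A,\,u\sim w}r_u/b_u^2$, a port $w$ contributes to the second sum at most
$$\frac{p'_w}{c_w}\cdot\frac{\operatorname{Var}X_w^A}{4\lambda}\le\frac1\lambda\sum_{u\in A,\ u\sim w}\frac{r_u}{b_u^2}.$$
Now $h_ur_u$ is either $0$ or $b_u^2-\lambda^2$. Summing over $w$ and adding the two bounds gives
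$$\mathbb E\operatorname{def}(A)\le7|A|/\lambda.\tag{11}$$

Let $A_j$ be the set of ports of lag at least $j$. On each side of $B$, the sets of required ports that can be covered by a matching form a transversal matroid. Choose a basis on each side greedily, in decreasing order of lag. By Mendelsohn–Dulmage, one matching covers both bases. By the deficiency form of Hall's theorem, it misses at most $\operatorname{def}(A_j)$ required ports of $A_j$, for every $j$.

Give each port at $v$ weight $2^{\ell_v}$. This weight function is a nonnegative combination of the indicators of the sets $A_j$. By (11), the uncovered required ports have expected total weight at most $7t\Phi/\lambda$, which is at most $\rho\Phi$ because $\lambda^2\ge D$. Vertices drawing spare tickets increase $\Phi$ by at most a further $\rho\Phi$ in expectation.

Some outcome therefore multiplies $\Phi$ by at most $1+2\rho$. This completes the proof of Proposition 5. ∎

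## 5. A logarithmic error term

Fix $k=q^2+q+1$. Call a profile *large* if it has at least $q+1$ elements, and *small* otherwise. We use the same words for edges and ports.

**Lemma 6.** For all $\gamma,\varepsilon\in(0,1)$ there is $C=C(k,\gamma,\varepsilon)$ such that the following holds for every real $D>0$. Suppose that at each vertex

1. there are at most $D$ large edges, and
2. for each small profile $S$, at most $(1-\gamma)D$ edges have a profile meeting $S$.

Then there is a partial simultaneous colouring with at most $D+C$ colours whose uncoloured edges are all small and form a subgraph of $G$ of maximum degree at most $\varepsilon D$.

*Proof of Theorem 3.* Put $D=k\Delta/(q+1)$. At each vertex there are at most $D$ large edges. Also, at most $q\Delta=(1-1/k)D$ edges at the vertex have a profile meeting any given small profile.

By Beck–Fiala, the edges of any graph can be split into two parts with each degree halved up to an error of $2$. Split $F$ in this way, keep one part, and repeat on the other. With $J=\lceil\log_2\Delta\rceil$, we obtain parts $F_1,\dots,F_J$ with $\deg_{F_j}u\le2^{-j}h_u+4$, and a remainder of bounded degree.

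Set $D_j=2^{-j}D+8t$, $\gamma=1/(2k)$ and $\varepsilon=1/(4k)$. For $j=1,\dots,J$, apply Lemma 6 with parameter $D_j$ and new colours to $F_j$ together with the edges left over from stage $j-1$. Those edges are small and have maximum degree at most $\varepsilon D_{j-1}\le2\varepsilon D_j$. Condition 1 is clear, and condition 2 holds because
$$(1-1/k)2^{-j}D+4t+2\varepsilon D_j\le(1-\gamma)D_j.$$
These stages use at most $\sum_{j=1}^J(D_j+C)\le D+O_k(\log\Delta)$ colours. The edges still uncoloured have maximum degree $O_k(1)$, so Vizing's theorem finishes the colouring. ∎

*Proof of Lemma 6.* We may assume that $D$ is large, since otherwise $G$ has bounded degree. Let $Q$ be an even integer in $[D+1,D+3]$, and put
$$\beta=\frac{\gamma}{2t},\qquad\eta=\min\Big\{\frac\varepsilon2,\frac{\beta^9}{100}\Big\}.$$

**Step 1: the initial colouring and lists.** By Vizing's theorem, properly colour the subgraph of $G$ formed by the large edges with $Q$ colours. Give each small port $u$ a list $L_u$ of $h_u+\lceil\beta Q\rceil$ of these colours, subject to the following condition.

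> $(*)$ Distinct small ports at the same vertex with intersecting profiles have disjoint lists. The list of $(v,S)$ contains no colour of a large edge at $v$ whose profile meets $S$.

The lists can be chosen greedily, since $(1-\gamma)D+t\lceil\beta Q\rceil\le Q$.

Let $f_u$ be the indicator function of $L_u$, and put $p_u=|L_u|/Q\ge\beta$. Inner products and norms of functions on the colours refer to the uniform probability measure.

**Step 2: making the lists nearly uncorrelated.** We will uncolour a set of large edges of bounded maximum degree and then permute colours locally, preserving properness, the list sizes and $(*)$. We will also declare some pairs of vertices *exceptional*, with at most $\eta Q$ such pairs at each vertex. The aim is that
$$|\langle f_u,f_w\rangle-p_up_w|\le\eta\tag{12}$$
for all small ports $u,w$ at distance $1$ or $2$ in $F$ whose vertices do not form an exceptional pair. Such ports have the same profile, so their vertices are distinct.

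Identify the colours with the vertices of a cubic $\varphi_0$-expander that is the union of perfect matchings $M_1,M_2,M_3$, and extend the indices periodically. Let $A_j$ be the operator that averages a function over each edge of $M_j$. It is an orthogonal projection and is doubly stochastic.

If $T$ is a sufficiently large multiple of $3$, depending only on $\eta$, then every $[0,1]$-valued function $f$ with mean $\bar f$ satisfies
$$\|A_T\cdots A_1f-\bar f\|_1\le\eta/4.\tag{13}$$
To see this, put $f^j=A_j\cdots A_1f$. By Pythagoras, $\sum_j\|f^j-f^{j-1}\|_2^2\le1$. So for some $i\le T-3$, the function $f^i$ is within $3\sqrt{3/T}$ of each of $f^{i+1},f^{i+2},f^{i+3}$ in $L^2$, and hence in $L^1$. Each $f^j$ is constant on every edge of $M_j$. By (1), $f^i$ is within $O(T^{-1/2})$ in $L^1$ of its median, and hence of its mean $\bar f$. Further averaging does not increase this distance, which proves (13).

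Put $\theta=\eta/(6T)$ and $\ell=\lfloor\theta^2Q\rfloor$. We perform rounds $j=1,\dots,T$, each consisting of two operations.

*Cutting.* For each pair $\{a,b\}\in M_j$, the large edges coloured $a$ or $b$ form paths and cycles in $G$. In each of these, mark as many consecutive edge-disjoint segments of $\ell$ edges as possible. Give each edge of a marked segment weight $4/\ell$. Apply Beck–Fiala to all the segments and the stars at the vertices; each edge lies in three of these sets.

We obtain a set of edges that meets every segment and has maximum degree at most $4Q/\ell+3=O(\theta^{-2})$. Uncolour it. Now, for each $\{a,b\}\in M_j$, every component in colours $a,b$ has at most $3\ell$ vertices.

*Switching.* For each $\{a,b\}\in M_j$ and each such component, including isolated vertices, toss an independent fair coin. On heads, exchange $a$ and $b$ on the edges of the component and in all lists at its vertices. At each vertex the same permutation of colours is applied to the edges and the lists. So properness, the list sizes and $(*)$ are preserved.

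Declare two distinct vertices exceptional if they share a component for more than $\theta Q$ pairs of $M_j$. A vertex acquires at most $3\ell(Q/2)/(\theta Q)\le2\theta Q$ exceptional partners in each round, and so at most $\eta Q$ in total.

Let $u,w$ be small ports at distance $1$ or $2$ whose vertices have not been declared exceptional. Put $B_j=A_T\cdots A_{j+1}$, with $B_T$ the identity, and let $\Psi_j$ be the value of $\langle B_jf_u,B_jf_w\rangle$ after round $j$. By (13), $|\Psi_0-p_up_w|\le\eta/2$.

In round $j$, the expectation of the new function $f_u$ is $A_j$ applied to the old one, and likewise for $f_w$. Suppose the coins that $w$ shares with $u$ were replaced, for $w$, by independent copies. This would make the two new functions independent, and would change the new $f_w$ by at most $2\theta$ in $L^1$. As $B_j$ is doubly stochastic, it follows that
$$|\mathbb E\Psi_j-\Psi_{j-1}|\le2\theta.$$

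The variable $\Psi_j$ depends on at most $Q$ coins, and each changes it by at most $4/Q$. McDiarmid's inequality gives
$$\mathbb P\big(|\Psi_j-\Psi_{j-1}|>3\theta\big)\le2e^{-\theta^2Q/8}.$$
Each coin affects at most $3\ell$ vertices, so each of these events shares coins with $O_k(Q^4)$ others. By the Local Lemma, we can avoid all of them in round $j$.

After $T$ rounds we have $|\Psi_T-p_up_w|\le\eta/2+3\theta T=\eta$, which is (12). The uncoloured large edges have maximum degree $O(T\theta^{-2})$, and we colour them with a bounded number of new colours.

**Step 3: colouring the small edges.** Leave uncoloured the small edges that join exceptional pairs. They have maximum degree at most $\eta Q\le\varepsilon D$.

For a small port $u$, define
$$y_u(c)=\frac1{Qp_u}\sum_{w\sim u}\frac{f_w(c)}{p_w}.$$
Its mean over $c$ is $h_u/(Qp_u)\le1-\beta$. To bound its variance, expand it as a sum of covariances. Use (12) for distinct non-exceptional pairs of neighbours, and the trivial bound $1$ for the other pairs. The variance is then at most
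$$\beta^{-4}(\eta+\eta+1/Q)\le3\eta\beta^{-4}.$$
By Chebyshev's inequality, at most $12\eta\beta^{-6}Q$ colours have $y_u(c)>1-\beta/2$. Remove these colours from $L_u$, obtaining $L'_u$.

Give each non-exceptional small edge $uw$ of $F$ the list $L'_u\cap L'_w$, with weights
$$\mu(uw,c)=\frac1{(1-\beta/2)\,Q\,p_up_w}.$$
By the definition of $L'_u$, each colour has total weight at most $1$ at each port. By (12), each list has total weight at least
$$\frac{1-25\eta\beta^{-8}}{1-\beta/2}\ge1+\frac\beta4.$$
For large $Q$, all weights lie in $[\delta^{-2},\delta^{-1}]$, where $\delta=\beta^2Q/2$. The theorem of Bonamy, Delcourt, Lang and Postle therefore gives a proper colouring of these edges of $F$ from their lists. By $(*)$, this colouring together with the colouring of the large edges is simultaneous. ∎
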